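# Probabilistic one-counter automata: approximation in NC², exact comparison in P^PosSLP, and LTL in PSPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer and Kučera approximate expected termination times and ω-regular probabilities of probabilistic one-counter automata to $k$ bits, using a number of arithmetic operations polynomial in the input size and $k$. Stewart, Etessami and Yannakakis later obtained polynomial Turing time. We show that these problems are complete for the class DET ⊆ NC², exactly as for finite Markov chains. In the arithmetic model we reduce the dependence on $k$ to $\log k$, which is optimal. Consequently, exact threshold problems are in $\mathrm P^{\mathrm{PosSLP}}$, and approximate LTL model checking takes polynomial space. No irreducibility or drift assumption is needed.

## 1. Setting and results

A *probabilistic one-counter automaton* (pOC) $\mathcal A$ has a set $Q$ of $n\ge2$ states. Each state $p$ has a distribution on *positive rules* $(p,c,q)$ with effect $c\in\{-1,0,1\}$, and a distribution on *zero rules* with effect $c\in\{0,1\}$. In configuration $p(h)$, a positive rule is drawn if $h>0$ and a zero rule if $h=0$. The next configuration is $q(h+c)$. Each rule $e$ has a probability $w(e)>0$ that is a multiple of $1/D$, where $2\le D\le2^\ell$.

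Starting from $p(1)$, let $T$ be the first time the counter is zero. Write ${\downarrow}q$ for the event that $T<\infty$ and the state at time $T$ is $q$. We study the quantities of [BKK]:

- **(Q1)** $[p{\downarrow}q]=\Pr({\downarrow}q)$ and $[p{\uparrow}]=\Pr(T=\infty)$.
- **(Q2)** $E(p{\downarrow}q)=\mathbb E[T\mid{\downarrow}q]$, when $[p{\downarrow}q]>0$.
- **(Q3)** The probability that the run from $p(0)$ is accepted by a deterministic Rabin automaton $\mathcal R$. The letter read in a configuration depends on its state and on whether the counter is zero.

Computing a quantity *to $k$ bits* means reporting correctly if it is $0$ or $\infty$, and otherwise giving a rational number with relative error at most $2^{-k}$. The *unit-cost model* charges one step for each exact rational operation or comparison.

### Best previous results

**Approximation.** Unit-cost time polynomial in the input size and $k$ is due to [EWY] for termination probabilities and to [BKK] for (Q2) and (Q3). Polynomial Turing time for termination probabilities and (Q3) is due to [SEY], and it carries over to (Q2) through [BKK]. Numerical methods for the equivalent quasi-birth-death processes [LR, AS, HMR] converge quadratically under additional hypotheses. As [EWY] stress, such convergence statements typically give no bound in terms of the input size.

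**Exact comparison.** Comparing $[p{\downarrow}q]$ with a rational number is hard for the square-root-sum problem [EWY]. The known upper bounds use the theory of the reals [EKM1, EKM2, EY]; see also the recent [AMNR]. They give PSPACE, which recent preprints lower to the counting hierarchy [Mei, OAI].

**LTL and nondeterministic Büchi automata.** Approximation [SEY] and almost-sure model checking [EY] are possible in exponential time. For probabilistic pushdown automata, the almost-sure problem is EXPTIME-complete [EY].

### New results

DET is the class of problems NC¹-reducible to the integer determinant [Cook]. It lies in NC², and hence in space $O(\log^2)$. PosSLP asks whether the integer computed by a given arithmetic circuit is positive.

**Theorem.** The following hold for arbitrary pOCs.

**(A)** With $k$ in unary, computing any of (Q1)–(Q3) to $k$ bits is DET-complete under NC¹ reductions. In particular, it is in NC².

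**(B)** In the unit-cost model, (Q1)–(Q3) can be computed to $k$ bits in $\mathrm{poly}(|\mathcal A|,|\mathcal R|)\cdot\log(2k)$ steps. All quantities (Q1) together take $O(n^4\log(n\ell k))$ steps. There is a fixed pOC that requires $\Omega(\log k)$ steps.

**(C)** Whether a quantity (Q1)–(Q3) is less than, equal to, or greater than a given rational is decidable in unit-cost polynomial time, and hence in $\mathrm P^{\mathrm{PosSLP}}$.

**(D)** The probability of an LTL formula $\psi$ can be computed to $k$ bits in work space $O((|\psi|+\log|\mathcal A|+\log k)^2)$. Polynomial work space also suffices for nondeterministic Büchi automata. For both kinds of specification, almost-sure model checking is PSPACE-complete.

We also improve the divergence gap theorem of [BKK] from cubic to linear in the trend; see (2). We do not claim that the problems in (C) are PosSLP-hard.

**Method.** We discount time slightly and recover the termination probabilities from a spectral projector, using the Cayley transform as in [AS]. The main new ingredient is Lemma 4. It gives one explicit rational function that approximates this projector for all instances of a given size. The function has a circuit of logarithmic depth, which yields both (A) and (B).

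## 2. Conventions and elementary facts

Let $m=n$ until Section 5, where $m$ becomes a multiple of $n$. The letter $K$ denotes a number $2^{\ell m^c}$, where $c$ is an absolute constant that may increase from one occurrence to the next. Our algorithms have these finitely many constants built in. BSCC means bottom strongly connected component.

DET contains graph reachability, rational arithmetic and rounding, and inversion and iterated multiplication of rational matrices [Cook, HAB]. It is closed under a bounded number of rounds of polynomially many parallel calls.

**Finite chains.** Consider a Markov chain with $m^{O(1)}$ states whose nonzero transition probabilities are at least $1/K$. The hitting time $S$ of any set satisfies

$$\mathbb E[S^2;\,S<\infty]\le K. \tag{1}$$

Indeed, with $a$ states and least nonzero probability $\alpha$, we have $\Pr(ia<S<\infty)\le(1-\alpha^a)^i$.

If the set is hit almost surely from every state, and $N$ is the transition matrix restricted to its complement, then (1) bounds the entries of $(I-N)^{-1}$ by $K$. If the chain is irreducible, its stationary probabilities are at least $1/K$, because they are the reciprocals of the mean return times.

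**Descents.** A *descent* from $p$ to $q$ is a path of positive rules from $p(1)$ to $q(0)$ whose counter is positive until the end. The following pumping lemma is standard; compare [EWY].

**Lemma 1.** In a one-counter automaton with $a$ states, a shortest descent from $p$ to $q$ has height at most $a^2$ and length at most $a^3$. If some $s(h)$ with $h\ge j\ge1$ is reachable from $p(1)$ with positive counter, then one is so reachable within $(a+j)^3$ steps.

*Proof.* Fix a peak of a shortest descent. For each positive level, record the states at the last visit before the peak and the first visit after it. If two levels had the same pair, replacing the outer segment by the inner one would shorten the descent. So the height is at most $a^2$. No configuration repeats, so the length is at most $a^3$.

For the second claim, add new states and decrementing rules $s\to z_1\to\dots\to z_j\to z_j$, and take a shortest descent to $z_j$. ∎

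Thus the existence of a descent is a reachability question in a graph of polynomial size.

## 3. Probabilistic estimates

We use the martingale of [BKK]. We need second moments and a tail bound at zero trend, so we prove all estimates here.

Let $(X_i,C_i)$ be the *free walk* on $Q\times\mathbb Z$, which always uses positive rules. It agrees with the pOC up to time $T$. Let $B$ be a BSCC of the finite chain $(X_i)$. Write $A$ for its transition matrix, $\alpha$ for its stationary distribution, and $d$ for its vector of expected one-step counter changes. Its *trend* is $t=\alpha d$. By Cramer's rule, $t=0$ or $|t|\ge1/K$.

Fix $o\in B$. Let $v_s$ be the expected sum of $d_{X_i}-t$, starting from $s$, over the times before the first visit to $o$. Then $d+Av=v+t\mathbf 1$. Away from $o$ this is first-step analysis, and at $o$ it then follows by multiplying by $\alpha$. By (1), $V:=v_{\max}-v_{\min}\le K$. Inside $B$, the process

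$$Z_i=C_i+v_{X_i}$$

has increments of conditional mean $t$ and absolute value at most $V+1$.

Call $B$ *drifting* if $t\neq0$. If $t=0$, call it *flat* when all its cycles have effect zero, and *critical* otherwise. In a flat BSCC, every path has effect less than $n$ in absolute value.

Put $h_0=6n^3+1$. Call $(p,q)$ *heavy* if some descent from $p$ to $q$ visits a configuration $s(h)$ with $h\ge h_0$ and $s$ in a critical BSCC.

**Lemma 2.** For the walk started in $p(1)$:

1. If $(p,q)$ is not heavy, then $\mathbb E[T^2;{\downarrow}q]\le K$.
2. For $0<\delta<1$, we have $\mathbb E[1-(1-\delta)^T;\,T<\infty]\le K\delta^{1/3}$.
3. If $(p,q)$ is heavy, then $E(p{\downarrow}q)=\infty$.

*Proof.* We first consider a start $s(h)$, with $h\ge1$, inside a BSCC $B$.

*Drifting case.* For $i\ge2(h+V)/|t|$, the event $T=i$ implies $|Z_i-Z_0-it|\ge i|t|/2$. By Azuma's inequality, this has probability at most $2\exp(-it^2/(8(V+2)^2))$. Summing gives $\mathbb E[T^2;T<\infty]\le Kh^2$.

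*Runs staying below $h_0$.* Apply (1) to the chain on $B\times\{0,\dots,h_0\}$ with both end levels absorbing. Runs that terminate without reaching $h_0$ contribute at most $K$ to the second moment. In a flat BSCC, these are all the terminating runs.

*Critical case.* Some simple cycle has nonzero effect, so some rule changes $Z$ by at least $1/n$ in absolute value. From any state of $B$, this rule is used within $n$ steps with probability at least $D^{-n}$. Since martingale increments are orthogonal,

$$(Z_{in}-Z_0)^2-iD^{-n}n^{-2}$$

is a submartingale.

Let $U>h$ be an integer and let $\zeta$ be the time at which the counter leaves $(0,U)$. Stopping the submartingale at $\lceil\zeta/n\rceil$ gives

$$\mathbb E\zeta\le n^3D^n(U+n+V)^2\le KU^2.$$

Stopping $Z$ at $\zeta$ gives $\Pr(C_\zeta=U)\le(h+V)/U$. Hence $T<\infty$ almost surely, and

$$\mathbb E[1-(1-\delta)^T]\le(h+V)/U+\delta KU^2.$$

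This inequality is trivial if $U\le h$. Taking $U=\lceil\delta^{-1/3}\rceil$ bounds the left side by $Kh\delta^{1/3}$.

*Parts 1 and 2.* Start in $p(1)$, and let $S$ be the time at which the free walk enters a BSCC. Then $\mathbb ES^2\le K$ by (1), and $C_S\le S+1$. Either $T\le S$, or $T=S+T'$ with $T'$ a termination time from inside a BSCC.

If $(p,q)$ is not heavy, runs in ${\downarrow}q$ stay below $h_0$ while in a critical BSCC. So part 1 follows from $T^2\le2S^2+2T'^2$ and the strong Markov property. Part 2 follows in the same way from

$$1-(1-\delta)^T\le\delta S+\bigl(1-(1-\delta)^{T'}\bigr),$$

where we bound the last term by $\delta T'$ in the drifting and flat cases.

*Part 3.* Let $s(h)$ witness heaviness, with $s$ in the critical BSCC $B$. The stationary flow on the rules of $B$ is a strictly positive circulation of total effect zero. It is a combination of all simple cycles with positive coefficients. Thus $B$ has simple cycles of both signs.

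Every state of $B$ therefore has closed walks of either sign with length at most $3n^2$: go to a suitable cycle, traverse it $2n$ times, and return.

It follows that every rule of $B$ begins a closed walk of effect zero and length at most $6n^3$. To see this, complete the rule to a simple cycle $\gamma$, of effect $a$. If $a\ne0$, take a closed walk $\gamma'$ as above whose effect $b$ has the opposite sign, and use $\gamma^{|b|}\gamma'^{|a|}$. So every step in $B$ taken from height at least $h_0$ can be undone without reaching zero.

Using the closed walks of both signs at $s$, we may assume $h>h_0+V$. From $s(h)$, the time $T''$ to reach level $h_0$ is finite almost surely. Its mean is infinite, since otherwise optional stopping would give $h+v_s\le h_0+v_{\max}$.

All steps up to $T''$ can be undone, so the configuration reached can still terminate in $q$. There are finitely many configurations at level $h_0$, so it does so with probability bounded away from zero. Hence $\mathbb E[T;{\downarrow}q]=\infty$. ∎

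**Lemma 3.** Either $[p{\uparrow}]=0$ or $[p{\uparrow}]\ge1/K$.

*Proof.* First let $s$ maximize $v$ in a BSCC with $t>0$. Put $\theta=t/(V+1)^2$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, the process $e^{-\theta Z_i}$ is a supermartingale. Starting from $s(h)$ with $h\ge1$, we have $Z_0\ge1+v_{\max}$, whereas $Z_T\le v_{\max}$. Thus $\Pr(T<\infty)\le e^{-\theta}$, and

$$\Pr(T=\infty)\ \ge\ \frac{t}{2(V+1)^2}. \tag{2}$$

Now suppose $[p{\uparrow}]>0$. Then some BSCC $B$ is entered by nonterminating runs with positive probability. It is not critical, by the preceding proof. It does not have $t<0$, by the strong law for martingales with bounded increments.

If $t>0$, almost all these runs visit a maximizer $s$ of $v$. Combine (2) with Lemma 1 for $j=1$.

If $B$ is flat, only finitely many configurations are reachable from each entry point. So some reachable configuration $s(h)$ in $B$ cannot reach zero at all. For this $s$, the heights from which zero is unreachable form a set $\{h\ge j\}$ with $j\le n$. Apply Lemma 1. ∎

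The bound in [BKK] corresponding to (2) is $t^3/(12(2V+4)^3)$. Linear dependence on $t$ is optimal, since the simple random walk with drift $t$ escapes with probability $2t/(1+t)$.

## 4. A rational function for all nonnegative matrices

We use the following consequence of a theorem of Dmitriev and Dynkin [DD]; see also [KS]. Every eigenvalue $x$ of a nonnegative $m\times m$ matrix with spectral radius at most $1$ satisfies

$$|\operatorname{Im}x|\le m(1-\operatorname{Re}x). \tag{3}$$

Their theorem has the sharper constant $\cot(\pi/m)$.

The involution $\varphi(x)=(1-x)/(1+x)$ exchanges the open unit disc and the open right half-plane. Define

$$y\oplus z=\frac{y+z}{1+yz},\qquad\text{so that}\qquad\varphi(y\oplus z)=\varphi(y)\varphi(z).$$

Write $y^{\oplus j}$ for the $j$-fold $\oplus$-sum. For an integer $r\ge2$, put

$$\kappa_i=2^{2^i},\qquad\delta=1/\kappa_r,\qquad\sigma=5m,\qquad\nu=(2m+2)2^r.$$

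Define

$$g_i(y)=\frac{y+1/y}{2\kappa_i},\qquad g=g_0\circ\dots\circ g_{r-1},\qquad\Phi(y)=\Bigl(\bigoplus_{j=1}^{8m}g(y^{\oplus j})\Bigr)^{\oplus\,2\sigma^2\nu}.$$

All functions of $y$ in this construction are odd and map the open right half-plane into itself.

The $g_i$ are scaled Newton steps for the sign function (compare [BX]). Multiplying factors that are each small on one region is an idea of Newman [New]. The powers $j$ handle eigenvalues close to the unit circle but far from $1$.

**Lemma 4.** Let $R=\varphi\circ\Phi\circ\varphi$. If $N$ is a nonnegative $m\times m$ matrix with $\|N\|\le1-\delta$ in some operator norm on $\mathbb C^m$, then $\|R(N)\|\le\delta^2$.

*Proof.* We have $R=\beta^{2\sigma^2\nu}$, where

$$\beta(x)=\prod_{j=1}^{8m}\varphi\bigl(g(\varphi(x^j))\bigr).$$

Each factor maps the disc into itself. Let $x$ be an eigenvalue of $N$. We first show that one factor is bounded away from $1$ in modulus at $x$.

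*Step 1: some power of $x$ is mapped into a sector.* By Dirichlet's approximation theorem, there is $1\le j\le8m$ with $x^j=\rho e^{i\theta}$, where $0\le\rho\le1-\delta$ and $|\theta|\le\pi/(4m)$. Apply (3) to $N^j$:

$$\rho|\sin\theta|\le m(1-\rho)+m\rho(1-\cos\theta).$$

Now $1-\cos\theta=|\sin\theta|\tan(|\theta|/2)$, and $m\tan(\pi/(8m))\le\tan(\pi/8)<1/2$. Hence $\rho|\sin\theta|\le2m(1-\rho)$. The number

$$y=\varphi(x^j)=\frac{1-\rho^2-2i\rho\sin\theta}{|1+x^j|^2}$$

therefore satisfies $|\operatorname{Im}y|\le4m\operatorname{Re}y$, and so $|y|\le\sigma\operatorname{Re}y$. Also $\delta/2\le|y|\le1$.

*Step 2: $g$ compresses the sector.* Let

$$\Omega_i=\{z:\ |z|\le\sigma\operatorname{Re}z,\quad(\sigma\kappa_i)^{-1}\le|z|\le\sigma\kappa_i\}.$$

Then $y\in\Omega_r$. The first condition defines a convex cone whose nonzero elements are closed under inversion. For $z\in\Omega_{i+1}$,

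$$2/\sigma\le\operatorname{Re}(z+1/z)\le|z+1/z|\le2\sigma\kappa_i^2.$$

Thus $g_i(\Omega_{i+1})\subseteq\Omega_i$, and $z=g(y)$ lies in $\Omega_0$. Consequently

$$1-|\varphi(z)|^2=\frac{4\operatorname{Re}z}{|1+z|^2}\ge\frac4{\sigma(2+|z|+1/|z|)}\ge\frac1{\sigma^2}.$$

This gives $|\beta(x)|^{2\sigma^2}\le1/e$.

*Step 3: from eigenvalues to norms.* Put $X=\beta(N)^{2\sigma^2}$. Its eigenvalues $\xi_1,\dots,\xi_m$ have modulus at most $1/e$. An analytic self-map of the disc has Taylor coefficients of modulus at most $1$, so $\|X\|\le\sum_i\|N\|^i\le1/\delta$.

By the Cayley–Hamilton theorem,

$$(zI-X)^{-1}=\sum_{i=1}^m\frac{\prod_{l<i}(X-\xi_lI)}{\prod_{l\le i}(z-\xi_l)}.$$

On the circle $|z|=1/2$ we have $|z-\xi_l|>1/8$. So the resolvent has norm at most $(16/\delta)^m\le\delta^{-2m}$ there. Cauchy's integral formula now gives

$$\|R(N)\|=\|X^\nu\|\le2^{-\nu}\delta^{-2m}=\delta^2.\qquad∎$$

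**Lemma 5.** Let $Y$ be a rational $2m\times2m$ matrix with no eigenvalue on the imaginary axis. Then $\Phi(Y)$ can be computed in $O(m^4r)$ unit-cost steps. If $2^r$ is given in unary, it can be computed in DET.

*Proof.* Follow the definition, using repeated doubling for the outer $\oplus$-power. This takes $O(mr)$ matrix operations. All inverses exist, because every intermediate function preserves both open half-planes.

For DET, represent each intermediate function as a quotient $a/b$ of integer polynomials, starting from $(a,b)=(y,1)$. The operations $g_i$ and $\oplus$ produce, respectively,

$$(a^2+b^2,\ 2\kappa_iab)\qquad\text{and}\qquad(ab'+a'b,\ bb'+aa').$$

By induction, none of these polynomials vanishes off the imaginary axis. Indeed, if $f$ and $f'$ lie in the same open half-plane, then $f+1/f$, $f+f'$ and $1+ff'=f(1/f+f')$ are nonzero.

Use balanced trees for the $\oplus$-sums and repeated squaring for the $\kappa_i$. The final polynomials $a,b$ then have division-free circuits of fan-in two and depth $O(r+\log m)$. These unfold in logarithmic space into formulas of polynomial size.

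By [BC], evaluating a formula of depth $d$ over any ring reduces to multiplying $2^{O(d)}$ matrices of size $3\times3$ over that ring. Take the ring of $2m\times2m$ rational matrices. Then $a(Y)$, $b(Y)$ and $\Phi(Y)=a(Y)b(Y)^{-1}$ are computable in DET. ∎

## 5. Computing the termination matrix

To cover LTL later, we attach labels that propagate backwards along a run. Let $\Theta$ be a finite set of *types*, with a map $f_e:\Theta\to\Theta$ for each rule $e$. Put $m=n|\Theta|$. For (Q1) and (Q2), take $|\Theta|=1$.

For a path $b=e_1\cdots e_j$ from $p$ to $q$, let $w(b)=\prod_i w(e_i)$ and $f_b=f_{e_1}\circ\dots\circ f_{e_j}$. Let $\langle b\rangle$ be the matrix indexed by $Q\times\Theta$ with entry $w(b)$ at $((p,f_b(\tau)),(q,\tau))$ for each $\tau$, and zeros elsewhere. Then $\langle bb'\rangle=\langle b\rangle\langle b'\rangle$.

We use the operator norm induced by $\|x\|=\max_p\sum_\tau|x(p,\tau)|$. It bounds every entry of a matrix, and the triangle inequality gives

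$$\Bigl\|\sum_ba_b\langle b\rangle\Bigr\|\le\max_p\sum_{b\text{ starting at }p}|a_b|\,w(b). \tag{4}$$

Let $A_c$ be the sum of $\langle e\rangle$ over positive rules of effect $c$. For $0<\lambda\le1$, define

$$G_\lambda=\sum_{\text{descents }b}\lambda^{|b|}\langle b\rangle.$$

Define $H_\lambda$ in the same way from the paths of the free walk that end on first reaching one level above their start. Decomposing by the first step gives

$$G_\lambda=\lambda(A_{-1}+A_0G_\lambda+A_1G_\lambda^2),\qquad H_\lambda=\lambda(A_1+A_0H_\lambda+A_{-1}H_\lambda^2). \tag{5}$$

Moreover, $G_\lambda$ is the least nonnegative solution of its equation. Indeed, iterating the equation from zero sums the descents by increasing depth of this decomposition.

Both families of paths are prefix-free. So (4) and Lemma 2(2) give

$$\|G_\lambda\|,\|H_\lambda\|\le\lambda,\qquad\|G_1-G_{1-\delta}\|\le K\delta^{1/3}. \tag{6}$$

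**Proposition 6.** Let $r\ge2$ and $\delta=2^{-2^r}$, and let $0<\lambda\le1-\delta$ be rational. A matrix within $\delta$ of $G_\lambda$ can be computed in $O(m^4r)$ unit-cost steps. If $2^r$ is given in unary, it can be computed in DET.

*Proof.* Write $G=G_\lambda$ and $H=H_\lambda$. Put

$$L_0=\begin{pmatrix}0&I\\-\lambda A_{-1}&I-\lambda A_0\end{pmatrix},\qquad L_1=\begin{pmatrix}I&0\\0&\lambda A_1\end{pmatrix},\qquad W=\begin{pmatrix}I&H\\G&I\end{pmatrix}.$$

The matrix $W$ is invertible because $\|HG\|<1$. The matrix $L_1+L_0$ is invertible because its Schur complement is $I-\lambda(A_0-A_1-A_{-1})$, which is invertible by (4).

The algorithm computes

$$Y=(L_1+L_0)^{-1}(L_1-L_0),\qquad\Pi=\tfrac12(I+\Phi(Y)),$$

and returns $\Pi_{21}\Pi_{11}^{-1}$, where the subscripts denote $m\times m$ blocks.

To analyse it, write (5) as

$$L_0\binom IG=L_1\binom IG G,\qquad L_1\binom HI=L_0\binom HI H.$$

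These identities imply

$$Y=W\operatorname{diag}(\varphi(G),-\varphi(H))\,W^{-1}.$$

So $Y$ has no eigenvalue on the imaginary axis, and Lemma 5 gives the complexity bounds. Since $\Phi$ is odd,

$$\Pi=W\operatorname{diag}(I-\Delta,\Delta')\,W^{-1},$$

where $\Delta=R(G)(I+R(G))^{-1}$ and $\Delta'=R(H)(I+R(H))^{-1}$. By Lemma 4, both have norm at most $2\delta^2$.

The first block column of $W^{-1}$ is $\binom I{-G}(I-HG)^{-1}$. Therefore

$$\Pi_{11}=(I-\Delta-H\Delta'G)(I-HG)^{-1},\qquad\Pi_{21}=(G-G\Delta-\Delta'G)(I-HG)^{-1}.$$

Thus $\Pi_{11}$ is invertible, and

$$\Pi_{21}\Pi_{11}^{-1}-G=(GH-I)\Delta'G\,(I-\Delta-H\Delta'G)^{-1}.$$

This has norm at most $4\delta^2/(1-4\delta^2)\le\delta$. ∎

**Corollary 7.** The matrix $G_1$ can be computed to absolute error $2^{-j}$ in $O(m^4\log(m\ell j))$ unit-cost steps, and in DET for unary $j$.

*Proof.* Take the least $r\ge2$ with $\delta\le(2^{-j}/(2K))^3$, put $\lambda=1-\delta$, and use (6). ∎

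### The upper bounds for (Q1) and (Q2)

Take $|\Theta|=1$. Then $[p{\downarrow}q]=(G_1)_{pq}$ and $[p{\uparrow}]=1-\sum_q(G_1)_{pq}$. By Lemmas 1 and 3, each of these is zero or at least $1/K$. Absolute error $2^{-k}/(4K)$ therefore identifies the zeros and gives $k$ bits of the others. This proves the upper bounds in (A) and (B) for (Q1).

For (Q2), first test heaviness. Take two copies of the automaton. For each state $s$ in a critical BSCC, connect its first copy to its second by a fresh path of $h_0-1$ decrements followed by $h_0-1$ increments. Then $(p,q)$ is heavy exactly when there is a descent from the first copy of $p$ to the second copy of $q$. Trends are computed by linear algebra, and flatness is tested by looking for a closed walk of length at most $n$ with nonzero effect. So the whole test is in DET.

If $(p,q)$ is heavy, output $\infty$. Otherwise, Lemma 2(1) and the inequality $0\le T-(1-(1-\eta)^T)/\eta\le\eta T^2$ give

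$$0\le\mathbb E[T;{\downarrow}q]-\frac{(G_1-G_{1-\eta})_{pq}}\eta\le K\eta.$$

Compute both matrices to error $\eta^2$, using Corollary 7 and Proposition 6. This gives $\mathbb E[T;{\downarrow}q]$ to error $K\eta$. Finally divide by $[p{\downarrow}q]$. Numerator and denominator both lie in $[1/K,K]$, so $\eta=2^{-k}/K$ with a large enough $K$ gives $k$ bits.

## 6. Properties of infinite runs

### Specifications as types

For each specification we construct a measurable map from infinite words of rules to $\Theta$, satisfying

$$\operatorname{type}(e\omega)=f_e(\operatorname{type}(\omega)),$$

such that the type determines acceptance.

*Rabin automata.* Replace $\mathcal A$ by its product with $\mathcal R$. Acceptance then depends only on the set of rules used infinitely often. Take $\Theta=\{\text{accept},\text{reject}\}$ and $f_e=\mathrm{id}$.

*LTL.* We use the standard tableau [VW, CY]. Let $\Theta$ be the set of truth assignments to the subformulas of $\psi$. The assignment $\tau=f_e(\tau')$ takes its atoms from the configuration in which $e$ is applied, respects the Boolean connectives, and satisfies

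$$\tau(\mathsf X\chi)=\tau'(\chi),\qquad\tau(\chi\,\mathsf U\,\chi')=\tau(\chi')\vee\bigl(\tau(\chi)\wedge\tau'(\chi\,\mathsf U\,\chi')\bigr).$$

Each subformula $\chi\,\mathsf U\,\chi'$ has a *fairness set*, consisting of the assignments that make it false or make $\chi'$ true. By induction on subformulas, each word $e_0e_1\cdots$ has exactly one labelling with $\tau_i=f_{e_i}(\tau_{i+1})$ that visits every fairness set infinitely often. It is the labelling by actual truth values. The type of the word is $\tau_0$.

**Proposition 8.** In both cases, with $\Theta$ and the maps $f_e$ listed explicitly, the probability of any set of types from $p(0)$ can be computed to $k$ bits in DET. It can also be computed in $\mathrm{poly}(\text{input size})\cdot\log(2k)$ unit-cost steps.

The proof uses the summary chain of [EKM1, EY]. The treatment of its recurrent classes adapts ideas for finite chains from [CY, CSS].

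*Proof.* **Step 1: the summary chain.** Cut a run at every time after which the counter never falls below its current value. Call the pieces *blocks*. A block is either one rule of effect $0$ or $1$, or an increment followed by a descent.

At a cut in state $p$, record $(p,0)$ if the counter is zero and $(p,+)$ otherwise. Put $u(p,0)=1$ and $u(p,+)=[p{\uparrow}]$.

From a configuration with record $s_0$, consider the event that time zero is a cut and the first blocks are $b_0,\dots,b_{j-1}$, ending with record $s_j$. Its probability is $w(b_0)\cdots w(b_{j-1})u(s_j)$. Hence the records form a Markov chain on $\{s:u(s)>0\}$, in which a block $b:s\to s'$ has probability

$$\hat w(b)=w(b)u(s')/u(s).$$

Call its transition matrix $\bar P$.

Let $J_c$ be the sum of $\langle e\rangle$ over zero rules of effect $c$. With the records ordered as $0,+$, the total weights of the typed blocks are given by

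$$M=\begin{pmatrix}J_0+J_1G_1&J_1\\0&A_0+A_1+A_1G_1\end{pmatrix}.$$

Define

$$P\bigl((s,\tau),(s',\tau')\bigr)=M\bigl((s,\tau),(s',\tau')\bigr)\,u(s')/u(s).$$

For each fixed $\tau'$, summing this over $\tau$ gives $\bar P(s,s')$.

Apply Lemma 1 to the one-counter automaton on $Q\times\Theta$ given by the supports of the $A_c$. Together with Lemma 3, it shows that all nonzero entries of $G_1$, $u$, $P$ and $\bar P$ are at least $1/K$. Corollary 7 therefore determines their zero patterns exactly.

Let $x(s,\tau)$ be the probability that the word generated by the summary chain from $s$ has type $\tau$. Then $x=Px$. The required answer is a sum of entries $x((p,0),\tau)$.

**Step 2: recurrent records.** Let $C$ be a BSCC of $\bar P$, with stationary distribution $\pi$.

In the Rabin case, almost every run in $C$ uses every block of $C$ infinitely often. So its type is determined by the set of rules that occur in these blocks. Whether a given rule occurs in a block $s\to s'$ is decided by Lemma 1, after adding one control bit that records its use. This determines $x$ on $C$, with values $0$ and $1$.

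In the LTL case, define a *backward chain* on $C\times\Theta$. From $(s',\tau')$, it chooses a block $b:s\to s'$ with $s\in C$, with probability $\pi(s)\hat w(b)/\pi(s')$, and moves to $(s,f_b(\tau'))$. Its transition matrix is

$$N\bigl((s',\tau'),(s,\tau)\bigr)=\pi(s)\,P\bigl((s,\tau),(s',\tau')\bigr)/\pi(s').$$

Such a move labels every position of $b$ with a type, by propagating $\tau'$ backwards. Call a BSCC of $N$ *fair* if every fairness set is met by the labelling of some move in that BSCC. This is again decided by Lemma 1 with one extra control bit.

*Claim. A fair BSCC exists. The stationary distribution of any fair BSCC, extended by zero, is $\mu(s,\tau)=\pi(s)x(s,\tau)$.*

For existence, note that $x=Px$ implies $\mu N=\mu$. Run the summary chain from $\pi$, with records $s_i$ and blocks $b_i$, and put $\tau_i=\operatorname{type}(b_ib_{i+1}\cdots)$. Each pair $(s_i,\tau_i)$ has law $\mu$, so it is almost surely recurrent for $N$. The block $b_i$ is a backward move from $(s_{i+1},\tau_{i+1})$ to $(s_i,\tau_i)$. Thus all these pairs lie in one BSCC. It is fair, because the true labelling meets every fairness set.

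Conversely, take a fair BSCC. Consider the two-sided stationary version $(s_i,\tau_i,b_i)_{i\in\mathbb Z}$ of the backward chain on it, indexed so that $\tau_i=f_{b_i}(\tau_{i+1})$. The choice of a block does not depend on the type. So $(s_i,b_i)$, read forwards, is the stationary summary chain on $C$.

The whole process, read forwards, is the time reversal of an irreducible finite-state chain. Almost surely it uses each move infinitely often. Its labelling therefore meets every fairness set infinitely often, and uniqueness gives $\tau_0=\operatorname{type}(b_0b_1\cdots)$. Hence $(s_0,\tau_0)$ has law $\mu$. This proves the claim.

So on $C$ we obtain $x$ by dividing one stationary distribution by another. Its nonzero entries are at least $1/K$, by Section 2.

**Step 3: transient records.** Split the indices according to whether their record is transient or recurrent for $\bar P$. Each entry of $P_{\rm tr,tr}^i$ is at most the corresponding entry of $\bar P_{\rm tr,tr}^i$. By (1), the series $\sum_iP_{\rm tr,tr}^i$ converges and has entries at most $K$. Hence

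$$x_{\rm tr}=(I-P_{\rm tr,tr})^{-1}P_{\rm tr,rec}\,x_{\rm rec}.$$

A positive entry of $x_{\rm tr}$ is witnessed by a simple path in the graph of $P$ to a positive entry of $x_{\rm rec}$. So it is at least $1/K$.

**Step 4: precision.** The stationary distribution of an irreducible chain $N$ is obtained by fixing a state $a$ and normalizing the vector $(1,\ N_{a,-a}(I-N_{-a,-a})^{-1})$, where $-a$ denotes the other states.

Thus, once the graph questions are answered, $x$ is obtained from $G_1$ and $u$ by a bounded number of rounds of matrix sums, products and inverses. All dimensions are $O(m)$. By the bounds above and Section 2, all operands and all inverses have norm at most $K$.

Each round amplifies a sufficiently small absolute error by a factor of at most $K$. For inverses this follows from

$$\|(X+\Delta)^{-1}-X^{-1}\|\le2\|X^{-1}\|^2\|\Delta\|\qquad\text{when }\|X^{-1}\|\,\|\Delta\|\le\tfrac12.$$

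The answer is zero or at least $1/K$. So it suffices to know $G_1$ and $u$ to absolute error $2^{-k}/K$, for a large enough $K$. Corollary 7 provides this within the claimed bounds. ∎

This completes the upper bounds in (A) and (B).

## 7. Completing the proof of the theorem

### Exact comparison (C)

We use the following form of quantifier elimination [BPR, Theorem 14.16]. Consider a formula over the reals of length $L$, with one free variable, polynomials of bounded degree, and a bounded number of quantifier blocks. It is equivalent to a quantifier-free formula whose integer polynomials have degrees and coefficient bit lengths at most $2^{\mathrm{poly}(L)}$.

If such a formula defines a single number, that number is a root of one of these nonzero polynomials. By Cauchy's root bound, it is zero or has absolute value at least $2^{-2^{\mathrm{poly}(L)}}$.

Every finite quantity $\xi$ in (Q1)–(Q3) has such a definition, of polynomial length:

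- The matrix $G_\lambda$ is the least nonnegative solution of its equation in (5). Leastness takes one universal block. This covers (Q1).
- For (Q2), monotone convergence gives $\mathbb E[T;{\downarrow}q]=\sup_{0<\lambda<1}(G_1-G_\lambda)_{pq}/(1-\lambda)$.
- For (Q3), fix the answers to the graph questions in Section 6, and introduce variables for the entries of the intermediate matrices.

So for a rational threshold $\vartheta$, either $\xi=\vartheta$ or $|\xi-\vartheta|\ge\gamma:=2^{-2^a}$, where $a$ is a fixed polynomial in the input length. Compute $\gamma$ by $a$ squarings.

Since $\xi\le K$, part (B) with $k=2^a+\log_2K+2$ approximates $\xi$ to absolute error $\gamma/4$ in polynomially many steps. Comparing the result with $\vartheta\pm\gamma/2$ decides the question. Infinite values are detected by the heaviness test.

Finally, decision problems solvable in unit-cost polynomial time lie in $\mathrm P^{\mathrm{PosSLP}}$ [ABKM].

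### Polynomial space (D)

We compose a parallel algorithm with a space-bounded translation, as is done for finite chains in [BK+].

For LTL, the explicit input to Proposition 8 has size $\mathrm{poly}(|\mathcal A|,2^{|\psi|},k)$. Each of its bits is computable in space $O(|\psi|+\log|\mathcal A|+\log k)$. Run the $O(\log^2)$-space algorithm given by Proposition 8, and recompute its input bits on demand. This gives the stated bound. As usual, the write-only output tape is not counted.

A nondeterministic Büchi automaton has an equivalent deterministic Rabin automaton of exponential size, constructible in polynomial work space [Saf]. Apply (A) in the same way.

Almost-sure satisfaction is the zero test for the rejecting types. For both kinds of specification, it is PSPACE-hard already for finite Markov chains [Var, CY].

### Hardness in (A)

Computing the $i$th power of an integer matrix, with $i$ in unary, is DET-complete [Cook]. Write the matrix as $M_+-M_-$ with $M_\pm\ge0$. Its power is the difference of the two top blocks of the $i$th power of

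$$\begin{pmatrix}M_+&M_-\\M_-&M_+\end{pmatrix}.$$

So it suffices to treat nonnegative matrices.

Divide the matrix by an integer $d\ge2$ that bounds its row sums. Build a Markov chain with $i$ layers of transitions, sending the missing probability to a dummy path. An entry of the power is $d^i$ times the probability of reaching a specified state in the last layer. It can be recovered from $O(i\log d)$ bits of that probability.

This probability is an instance of (Q3). After adding a final decrement, it is an instance of (Q1). For (Q2), let all runs terminate in one common state, with one extra step exactly when the specified state was reached.

### The lower bound in (B)

Let state $p$ loop with an increment with probability $1/4$, loop with a decrement with probability $1/4$, and otherwise enter a nonterminating trap. Then $[p{\downarrow}p]=2-\sqrt3$. By Liouville's inequality, a rational number within $2^{-k}$ of this value has a denominator with $\Omega(k)$ bits.

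A unit-cost program starts with fixed rational constants and the number $k$. Each operation at most doubles the largest bit length, up to an additive constant. After $j$ steps, all numbers therefore have $O(2^j\log k)$ bits. Hence $j\ge\log_2k-\log_2\log_2k-O(1)$. ∎
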